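# An exact equation-of-state-meter of the QCD transition from a sound front

Claude

*Autonomous unpublished manuscript*

**Abstract.** The final state of one event of ideal relativistic hydrodynamics in 3+1 dimensions is shown to determine the equation of state (EoS), provided that the event contains a sound front running into a boost-invariant region. The initial data, the initial surface and the strength of the front are unknown. The freeze-out surface and its flow velocity fix the speed of sound at every density that the front has crossed, and hence the order, temperature and latent heat of the QCD transition. When the flow at freeze-out is Hubble-like, the spectra of two hadron species and at most one further number suffice. The results are uniqueness theorems for exact data, and they fail if no condition is placed on the event.

## I. Introduction

Layer stripping recovers a stratified medium from a wave that has travelled through it. The wave front reveals the outermost layer, the data are propagated through that layer, and the step is repeated [1,2]. The source is usually under control. Recent work treats a single unknown source for the linear wave equation [3], and controlled sources for the Euler equations with a polytropic pressure law [4].

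In a heavy-ion collision the source is unknown, the dynamics is nonlinear, and the pressure law is what one wants to find. Pang *et al.* [5] trained a neural network to tell a crossover EoS from a first-order one using the pion spectrum of a simulated event. They reached about 95% accuracy and described their meter as independent of the initial conditions. Later classifiers include hadronic rescattering and detector effects [6,7]; see [8] for a review. Bayesian analyses constrain a parametrized EoS within a parametrized initial state [9]. Ultracentral collisions give the speed of sound at one effective temperature [10,11], under an assumption about the size of the fireball [12]. None of these methods establishes that the final state determines the EoS, and explicit solutions show that it need not [13]. The closest work to ours is by Stephanov and Yin [14], who reconstruct a freeze-out surface from spectra and evolve it backward, in 1+1 dimensions and with the EoS given.

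The aim of this study is to replace the empirical choice between two labels by a proof that one event determines the whole EoS over the range it probes. The observation behind it is that an EoS is stratified in time, since it depends only on a density that falls as the fireball expands. Stripping its layers therefore means solving the hydrodynamic equations backward, which is well posed with full transverse expansion. To our knowledge this gives the first such uniqueness theorem for nonlinear flow in 3+1 dimensions.

## II. Results and discussions

An ideal fluid at zero baryon density is described by its four-velocity $u$ and by $\sigma=\ln s$, where $s$ is the entropy density. With signature $(+,-,-,-)$,
$$
u\cdot\partial\sigma+\partial\cdot u=0,\qquad u\cdot\partial u^\mu=c^2(\sigma)\,(\partial^\mu-u^\mu\,u\cdot\partial)\sigma , \tag{1}
$$
where $c^2=d\ln T/d\sigma$ is the squared speed of sound. Hadrons of species $j$ are emitted from the surface $\Sigma=\{\sigma=\sigma_f\}$ with the Cooper–Frye spectrum [15]
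$$
N_j(p)=\frac{g_j}{(2\pi)^3}\int_\Sigma p\cdot d\Sigma\; f_j(p\cdot u/T_f). \tag{2}
$$
Here $g_j$ is the degeneracy and $f_j$ is the thermal distribution. The thermodynamic state at freeze-out is taken as known, so the function $c(\sigma)$ fixes the EoS.

### A. Equations of state and events

A *crossover* EoS has a smooth $c$ with $0<c<1$. A *first-order* EoS has $c=0$ on a mixed phase $[\sigma_H,\sigma_Q)$, with $\sigma_H>\sigma_f$. On each side of the mixed phase, up to the endpoints, $c$ is smooth and $0<c<1$.

An *event* is a $C^1$ solution of (1) between a spacelike initial surface and a time after the end of freeze-out. In the first-order case we require only continuity across the phase boundaries. These are $C^1$ hypersurfaces separating the phases, and the solution is $C^1$ up to them from each side.

We call a surface of constant $\sigma$ a *level*. In the fluid rest frame at one of its points, write the level as $t=t(\mathbf X)$ and the spatial part of $u$ on it as $\mathbf v(\mathbf X)$. Put
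$$
\mathbf g=\nabla t,\qquad \theta=\nabla\cdot\mathbf v,\qquad \dot\sigma=u\cdot\partial\sigma .
$$

Let $(\tau,\mathbf x_\perp,\eta)$ be Milne coordinates. A *front of order* $k\ge2$ is a smooth hypersurface $\eta=\eta_\Gamma(\tau,\mathbf x_\perp)$ near which:

- the solution is $C^{k-1}$ and smooth up to each side, and its $k$th derivatives have a nonzero jump;
- the flow *ahead*, at $\eta>\eta_\Gamma$, is boost invariant;
- the fluid crosses from ahead to behind.

The rim of a hot spot is an example. The flow ahead may have any transverse profile.

An event is *probed up to* $\sigma_1$, where $\sigma_1\notin[\sigma_H,\sigma_Q]$, if there is a continuous path $p(\sigma)$, $\sigma_f\le\sigma\le\sigma_1$, with the following properties. It lies later than the initial surface, and $p(\sigma)$ is on the level $\sigma$.

**(F) Front.** Outside the mixed phase the path is a sound ray on a front. It crosses a mixed phase along a flow line. In that case the front in the plasma has order $k\ge3$ and keeps the above properties up to the entry point $p(\sigma_Q)$, and the flow ahead of it is irrotational.

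**(C) Cooling.** The path has a compact neighbourhood $\Omega$ in $\{\sigma_f\le\sigma\le\sigma_1\}$, with Lipschitz boundary, which no sound signal or flow line leaves except through $\Sigma$. In $\Omega$, including one-sided limits, $\dot\sigma<0$ and $c|\mathbf g|<1$.

We call $\Omega\cap\Sigma$ the *footprint*. No smallness is assumed, and the disturbance behind the front needs no symmetry. Section IV gives probed events for every EoS.

### B. The existence of an exact decoder

**Theorem 1.** *Let two events, with sound speeds $c_1$ and $c_2$, be probed up to $\sigma_1$ by paths that end at the same point. If their freeze-out surfaces and velocities agree on the footprints, then $c_1=c_2$ on $[\sigma_f,\sigma_1]$. In particular, either neither EoS has a first-order transition in this range, or both have one, with the same temperature and latent heat.*

To pass to spectra, let $\mathbb H^3$ be the hyperbolic space of four-velocities and fix a connected open set $O\subset\mathbb H^3$. Fix also a subset $O_0\subset O$ given by small transverse rapidity and an interval of longitudinal rapidity $y$. We use one more condition.

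**(H) Hubble-like freeze-out.** $\Sigma$ is compact and has finite area. Its cells with velocity in $O$ form a $C^2$ cap $x(u)$, $u\in O$, through which the fluid leaves the hot region. There the flow is potential, $Tu_\mu=\partial_\mu\Phi$, and expands in all directions: the part $M$ of $dx/du$ orthogonal to $u$ is positive definite. Over $O_0$ the cap is boost invariant and axially symmetric, with $\eta=y$.

Let $\tau_c$ be the freeze-out time on the axis of this last patch. The radial profile of the patch is arbitrary.

**Theorem 2.** *Take two massive hadron species whose ratios of pressure to energy density at $T_f$ differ, such as pions and protons. Let two events satisfy (H), have the same $\tau_c$, and have the same spectra of both species on open sets of momenta. Then their caps coincide.*

*If the events are also probed up to $\sigma_1$, with footprints in the cap and paths ending at the same velocity, then $c_1=c_2$ on $[\sigma_f,\sigma_1]$.*

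*If both flows over $O_0$ are the Hubble flow $u=x/\sqrt{x\cdot x}$, the hypothesis on $\tau_c$ can be dropped, so the spectra are the only data.*

Thus the two classes of Ref. [5] are separated without error on these events. No list of candidate EoSs and no model of the initial state is needed.

### C. Observation from the decoder

The feature that carries the EoS can be written down. Where a front cuts a level, with normal $\boldsymbol\nu$, the $k$th derivatives of $t(\mathbf X)$ and $\mathbf v(\mathbf X)$ jump by $d\,\boldsymbol\nu^{\otimes k}$ and $\boldsymbol\Delta\,\boldsymbol\nu^{\otimes k}$. Then
$$
\boxed{\ \frac1c=\left|\,\mathbf g-\frac{\theta\,d\,\boldsymbol\Delta}{|\boldsymbol\Delta|^2}\right|\ } \tag{3}
$$
The amplitude of the front cancels, and the right side involves only the level and the velocity on it. For a planar front in Bjorken flow, (3) reads $c=|\partial_\eta^k y|/|\partial_\eta^k\ln\tau|$, with derivatives taken along the isotherm just behind the front.

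The decoder integrates (1) backward from $\Sigma$ and reads $c$ from (3) on each level. In a mixed phase the leading jump has $\boldsymbol\Delta=0$. The density at which $\boldsymbol\Delta$ reappears in the leading jump is $\sigma_Q$. This is an exact form of the freezing and splitting of sound at a first-order transition found in Refs. [16,17].

Some prior condition such as (F) is necessary. Hubble flow, with $s\propto(x\cdot x)^{-3/2}$, solves (1) for every EoS [18]. Give its freeze-out data any sufficiently small, smooth, compactly supported perturbation, and solve (1) backward with two different EoSs. The two resulting events have identical spectra. Hence no meter, learned or not, is correct for all initial conditions.

### D. Conclusion

One event with a sound front determines the EoS at all densities that the front has crossed, including those above a first-order transition.

The theorems concern shock-free ideal flow at zero baryon density and exact data. As in Ref. [5], decays and rescattering are left out. Unlike Ref. [5], we do not treat viscosity, and we use two species and some dependence on rapidity. The test events of that work are not claimed to satisfy (F), so we claim no higher score on them. Inverting (2) is ill conditioned, and the accuracy attainable with finitely many particles remains open.

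## III. Method

The standard analytic facts used below are stated in Sec. IV.

### A. Jumps on a level

If $t(\mathbf X)$ and $\mathbf v(\mathbf X)$ are piecewise smooth near a point, their *leading jump* $(d,\boldsymbol\Delta)$ is the jump of the derivatives of the lowest order at which they are discontinuous. It depends only on the level and the velocity on it.

**Lemma 1.** *At a point of the path outside the mixed phase, including the entry point, the leading jump has $d\ne0$ and $\boldsymbol\Delta\ne0$, and (3) holds.*

*Proof.* Work in the rest frame at the point, and let $\mathbf w$ be the spatial part of $u$ as a spacetime field. Equations (1) give $\dot\sigma=-\nabla\cdot\mathbf w$ and $\dot{\mathbf w}=-c^2\nabla\sigma$. Since $\nabla\sigma=-\dot\sigma\mathbf g$,
$$
\dot{\mathbf w}=c^2\dot\sigma\,\mathbf g,\qquad \theta=\nabla\cdot\mathbf w+\mathbf g\cdot\dot{\mathbf w}=-\dot\sigma\,(1-c^2|\mathbf g|^2). \tag{4}
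$$

The fluid crosses the front, so its tangent plane has the form $t=\mathbf n\cdot\mathbf X$. The $k$th derivatives of $\sigma$ and $\mathbf w$ jump by $\alpha\,\xi^{\otimes k}$ and $\boldsymbol\beta\,\xi^{\otimes k}$, where $\xi=(1,-\mathbf n)$. Differentiating (1) $k-1$ times and taking jumps gives the classical relations [19]
$$
\alpha=\mathbf n\cdot\boldsymbol\beta,\qquad \boldsymbol\beta=c^2\alpha\,\mathbf n .
$$
Hence $\alpha\neq0$ and $|\mathbf n|=1/c$, so the front is characteristic. The restriction of $\xi$ to the level is $\boldsymbol\nu=\mathbf g-\mathbf n$, which is nonzero by (C).

Differentiate the identities $\sigma(t(\mathbf X),\mathbf X)=\text{const}$ and $\mathbf v(\mathbf X)=\mathbf w(t(\mathbf X),\mathbf X)$ $k$ times and take jumps:
$$
d=-\alpha/\dot\sigma,\qquad \boldsymbol\Delta=\boldsymbol\beta+d\,\dot{\mathbf w}=-c^2\alpha\,\boldsymbol\nu. \tag{5}
$$
Both are nonzero. By (4), $\theta d=c^2\alpha(|\mathbf n|^2-|\mathbf g|^2)=c^2\alpha(|\boldsymbol\nu|^2-2\mathbf g\cdot\boldsymbol\nu)$. Therefore
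$$
\mathbf g-\frac{\theta d\,\boldsymbol\Delta}{|\boldsymbol\Delta|^2}=\mathbf g+\boldsymbol\nu-2\frac{\mathbf g\cdot\boldsymbol\nu}{|\boldsymbol\nu|^2}\boldsymbol\nu=\mathbf n-2\frac{\mathbf n\cdot\boldsymbol\nu}{|\boldsymbol\nu|^2}\boldsymbol\nu .
$$
This is a mirror image of $\mathbf n$, so its length is $1/c$. ∎

**Lemma 2.** *At $p(\sigma)$ with $\sigma_H\le\sigma<\sigma_Q$, the leading jump has $d\ne0$ and $\boldsymbol\Delta=0$.*

*Proof.* Use the rest frame at the entry point, and write the level $\sigma_Q$ as $x_Q(\mathbf X)$ with velocity $u(\mathbf X)$. For $c=0$ the flow lines are straight, $x=x_Q+\lambda u$. Entropy conservation says that $sJ$ is constant along each of them, where
$$
J(\mathbf X,\lambda)=\det\big(u,\ \partial_1x_Q+\lambda\partial_1u,\ \partial_2x_Q+\lambda\partial_2u,\ \partial_3x_Q+\lambda\partial_3u\big).
$$

On the path, $J=\det(1+\lambda B)$ with $B_{ij}=\partial_jv_i$. First derivatives are continuous across the front, the flow ahead is irrotational, and $T$ is constant on the level. So $B$ is symmetric. Since $J$ never vanishes, $1+\lambda B$ stays positive definite.

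The function $J$ is $C^{k-2}$ in $\mathbf X$. The jump of $x_Q$ is along $u$ and drops out of the determinant. By (5), the $(k-1)$th derivatives of $J$ therefore jump by $\boldsymbol\nu^{\otimes(k-1)}$ times
$$
-c^2(\sigma_Q)\,\alpha\,\lambda\,J\ \boldsymbol\nu\cdot(1+\lambda B)^{-1}\boldsymbol\nu .
$$
This is zero at $\lambda=0$ and nonzero for $\lambda>0$.

The level $\sigma$ is given by the solution $\lambda(\mathbf X)$ of $J(\mathbf X,\lambda)=e^{\sigma_Q-\sigma}J(\mathbf X,0)$, and $\partial_\lambda J=-\dot\sigma J>0$. Hence $\lambda(\mathbf X)$ has a nonzero jump of order $k-1$, while $u(\mathbf X)$ has none. The resulting displacement of the level is along $u$. At the point in question it changes $t$ and leaves the spatial position and the velocity unchanged. ∎

### B. Layer stripping

Consider the two events of Theorem 1. Let $\Omega'$ be the part of the region $\Omega$ of event 1 that is later than both initial surfaces. Signals leave $\Omega'$ only through $\Sigma$.

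**Lemma 3.** *If $c_1=c_2$ on $[\sigma_f,\sigma_*)$, the two flows agree on the part of $\Omega'$ where $\sigma^{(1)}\le\sigma_*$.*

*Proof.* Take $\sigma'<\sigma_*$ below any mixed phase. The function $c_2$ is bounded, and it is smooth near $[\sigma_f,\sigma']$. Where $\sigma^{(1)}\le\sigma'$ we thus have
$$
|c_2(\sigma^{(2)})-c_1(\sigma^{(1)})|=|c_2(\sigma^{(2)})-c_2(\sigma^{(1)})|\le L\,|\sigma^{(2)}-\sigma^{(1)}| .
$$
The difference of the flows then solves a homogeneous linear system with the principal part of event 1 and bounded lower-order coefficients. It vanishes on the footprint. By (C) and the energy estimate, with $\sigma^{(1)}$ as time, it vanishes for $\sigma^{(1)}\le\sigma'$. Continuity extends this up to $\sigma_*$ or $\sigma_H$, whichever comes first.

If $\sigma_H<\sigma_*$, both flows leave the mixed phase through the same surface with the same velocity. Straight flow lines and the constancy of $sJ$ determine them backward up to $\min(\sigma_*,\sigma_Q)$.

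If $\sigma_Q<\sigma_*$, we repeat the first argument from the common entry surface. The Lipschitz bound holds next to that surface because both flows are in the plasma there. Away from it, the bound holds as before. ∎

The main step is the following.

**Lemma 4.** *Suppose that $p_1(\sigma_*)=p_2(\sigma_*)=p$, that the events have the same level and velocity near $p$, and that $c_1(\sigma_*)$ and $c_2(\sigma_*)$ are positive. Then $c_1=c_2$ and $p_1=p_2$ on an interval above $\sigma_*$.*

*Proof.* By Lemma 1, the two fronts cut the level along the same surface, namely the singular set of the common data. They have the same order $k$, and $c_1(\sigma_*)=c_2(\sigma_*)$.

*Coordinates.* The vector $\partial_\eta$ is tangent to the level at $p$. After a linear change of $(\tau,\mathbf x_\perp)$, the nearby levels are therefore graphs $\zeta=\zeta(\sigma,Z)$ with $Z=(Z^1,Z^2,\eta)$. Let $V(\sigma,Z)$ consist of $\zeta$ and the three spatial Milne components of $u$. Ahead of the front, $V$ is independent of $\eta$. The levels are non-characteristic and $\dot\sigma\ne0$, so (1) is equivalent to a system
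$$
\partial_\sigma V=\mathcal G\big(c(\sigma),Z,V,\partial_ZV\big), \tag{6}
$$
with a smooth $\mathcal G$ that does not depend on the EoS.

A variation of $V$ corresponds to the variations $-\delta\zeta/\zeta_\sigma$ of $\sigma$ and $\delta u-u_\sigma\delta\zeta/\zeta_\sigma$ of $u$ at a fixed spacetime point (Alinhac's good unknown [20]). This invertible substitution turns the principal part of the linearized system (6) into that of (1). Differentiating (6) in $Z$, we conclude that $W=(V,\partial_ZV)$ solves a symmetrizable hyperbolic system
$$
\partial_\sigma W=\mathcal A^j(c,Z,W)\,\partial_jW+\mathcal B(c,Z,W). \tag{7}
$$

*Extension.* Extend the common data on the level $\sigma_*$ smoothly from behind the front to a full neighbourhood of $p$. Solve (1) backward from these data with each EoS. This gives two smooth local solutions, which we denote by $W_1$ and $W_2$. No sound signal can overtake a front. By the domain of dependence property, $W_i$ therefore equals event $i$ behind its front.

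*Difference of the flows.* Put $\delta c=c_2-c_1$ and
$$
I(\sigma)=\int_{\sigma_*}^{\sigma}|\delta c(\sigma')|\,d\sigma' .
$$
By (7), the difference $\delta W=W_2-W_1$ vanishes at $\sigma_*$ and satisfies
$$
\partial_\sigma\delta W-\mathcal A^j(c_1,Z,W_1)\,\partial_j\delta W=E_1\,\delta W+E_2\,\delta c(\sigma),
$$
with smooth coefficients $E_1$ and $E_2$. Derivatives in $Z$ do not act on $\delta c$. The energy estimate on shrinking balls therefore bounds every Sobolev norm of $\delta W(\sigma,\cdot)$ by a multiple of $I(\sigma)$. In particular,
$$
\|\delta W(\sigma,\cdot)\|_{C^{k}}\le C\,I(\sigma). \tag{8}
$$

*Difference of the rays.* The characteristic equation of a front can be solved for the $\sigma$ component of its conormal, $\xi_\sigma=H(c,Z,W,\xi_Z)$. The root $H$ is simple and hence smooth. It is the same root for both events, because the fluid crosses both fronts from the same side.

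The rays solve Hamilton's equations for $H$, with $\sigma$ as time and with the same initial data. These equations contain $c$, $W$ and $\partial_ZW$, but no derivative of $c$. By (8) and Gronwall's inequality, the ray positions obey
$$
|Z_2(\sigma)-Z_1(\sigma)|\le C\,I(\sigma). \tag{9}
$$

*Closing the estimate.* Since $V$ is independent of $\eta$ ahead of the front, the jump of $\partial_\eta^kV$ equals its value behind. Changing to rest-frame coordinates expresses $(d,\boldsymbol\Delta)$ linearly in this jump, with coefficients that depend only on $Z$ and $W$. The quantities $\mathbf g$ and $\theta$ are also functions of $Z$ and $W$. So (3) becomes
$$
c_i(\sigma)=\mathcal M\big(Z,W_i,\partial_\eta^kV_i\big)\Big|_{Z=Z_i(\sigma)},
$$
with the same function $\mathcal M$ for both events. It is smooth near the values taken at $p$, because $\boldsymbol\Delta\neq0$ there.

Subtracting the two identities and using (8) and (9) gives
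$$
|\delta c(\sigma)|\le C\int_{\sigma_*}^\sigma|\delta c(\sigma')|\,d\sigma' .
$$
Hence $\delta c=0$ on an interval above $\sigma_*$, and (9) gives $p_1=p_2$ there. ∎

*Proof of Theorem 1.* Let $\sigma_*\le\sigma_1$ be the largest value such that $c_1=c_2$ on $[\sigma_f,\sigma_*)$ and $p_1=p_2$ on $[\sigma_f,\sigma_*]$. Suppose that $\sigma_*<\sigma_1$. The common point $p(\sigma_*)$ is later than both initial surfaces. By Lemma 3, or by hypothesis if $\sigma_*=\sigma_f$, the events have the same level and velocity near it. There are three cases.

1. Both $c_i(\sigma_*)$ are positive. Lemma 4 extends the agreement beyond $\sigma_*$.
2. Both vanish. Then both vanish slightly above $\sigma_*$, and the paths follow the same straight line with the same density. The agreement extends again.
3. Exactly one vanishes. The leading jump of the common data then has $\boldsymbol\Delta\ne0$ by Lemma 1 and $\boldsymbol\Delta=0$ by Lemma 2.

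Each case is a contradiction, so $\sigma_*=\sigma_1$. Equality at $\sigma_1$ itself follows by continuity. ∎

### C. From spectra to the freeze-out surface

We now prove Theorem 2. In this subsection, derivatives and inner products $\langle\cdot,\cdot\rangle$ are those of $\mathbb H^3$.

*Step 1: what the spectra determine.* Since $\Sigma$ is compact, each spectrum is real analytic on the mass shell. The spectra of the two events therefore agree at all momenta.

Split $d\Sigma$ into its parts along and orthogonal to $u$, and push both forward to $\mathbb H^3$ by the velocity. This gives a scalar measure $a$ and a vector measure $b$, both compactly supported. Put $E=p\cdot u$ and $F_j(z)=\int_z^\infty f_j$. An integration by parts turns (2) into
$$
N_j(p)\propto\int_{\mathbb H^3}\big[aE+\langle b,\nabla E\rangle\big]f_j
=\int_{\mathbb H^3}\big[a\,Ef_j+(\operatorname{div}b)\,T_fF_j\big],
$$
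where $f_j$ and $F_j$ are evaluated at $E/T_f$.

Now $E=m_j\cosh r$, where $r$ is the distance from $u$ to $p/m_j$. So the two terms are radial convolutions of $a$ and $\operatorname{div}b$. Their multipliers (13) are entire functions of $\kappa$. At $\kappa=2i$ they equal
$$
4\pi m_j\int_0^\infty f_j\cosh^2 r\,\sinh^2 r\,dr
\qquad\text{and}\qquad
\frac{4\pi m_j}{3}\int_0^\infty f_j\sinh^4r\,dr ,
$$
the second after an integration by parts. Up to a common factor, these are the energy density and the pressure of species $j$.

The determinant of the $2\times2$ matrix of multipliers is thus nonzero at $\kappa=2i$, and hence for almost every real $\kappa$. Apply this to the differences between the two events, after smoothing with a radial mollifier. It follows that they have the same $a$ and the same $\operatorname{div}b$.

*Step 2: the caps agree on an open set.* Over $O_0$ the cap is described by a time $\tau(\rho)$ and a radius $R(\rho)$, where $\rho$ is the transverse rapidity. The field $b$ is radial, depends only on $\rho$ and vanishes on the axis. Gauss's theorem therefore recovers it from $\operatorname{div}b$.

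So the two components of $d\Sigma$, namely $A_1=\tau RR'=O(\rho)$ and $A_2=\tau R\tau'=O(\rho^2)$, are common to both events. We have
$$
R^2=2\int_0^\rho \frac{A_1}{\tau},\qquad \tau=\tau_c+\int_0^\rho\frac{A_2}{\tau R},
$$
and $R'(0)>0$ because $M$ is positive definite. Let $e(\rho)=\max_{[0,\rho]}|\tau_2-\tau_1|$. The first equation gives $|R_2-R_1|\le C\rho\,e$, and the second then gives $e\le C\rho^2e$. Thus the caps agree for small $\rho$.

For Hubble flow $M=\tau_c\mathbb 1$ and $a=\tau_c^3$, so Step 1 already fixes $\tau_c$.

*Step 3: an elliptic system for the cap.* Put $w=\Phi/T_f$ and $\chi=u\cdot x-w$, a Legendre transform as in Khalatnikov's method [14]. Since $u\cdot dx=dw$, we have $d\chi=x\cdot du$. For a tangent vector $e$ of $\mathbb H^3$ it follows that
$$
x=(\chi+w)u-\nabla\chi,\qquad dx(e)=dw(e)\,u+Me,\qquad M=(\chi+w)\mathbb 1-\nabla^2\chi .
$$
Here $w\in C^2$ and $\chi\in C^3$.

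On $O$ the density of $a$ is $\det M$. Orthogonality of $au+b$ to every $dx(e)$ gives $b=(\operatorname{cof}M)\nabla w$. The symmetry of the second derivatives of $x$ gives
$$
(\nabla_eM)e'-(\nabla_{e'}M)e=dw(e)\,e'-dw(e')\,e ,
$$
and therefore $\operatorname{div}\operatorname{cof}M=(\operatorname{tr}M)\nabla w-M\nabla w$. Both caps thus solve
$$
\det M=a,\qquad \operatorname{tr}\big(\operatorname{cof}M\,\nabla^2w\big)+(\operatorname{tr}M)|\nabla w|^2-\langle M\nabla w,\nabla w\rangle=\operatorname{div}b, \tag{10}
$$
with the same right sides.

Choose the additive constants in $\Phi$ so that the differences $\delta\chi$ and $\delta w$ vanish on the open set of Step 2. Subtracting the two copies of (10) gives, in a local chart,
$$
\begin{aligned}
|L_1\delta\chi|&\le C\big(|\delta\chi|+|\partial\delta\chi|+|\delta w|\big),\\
|L_2\delta w|&\le C\Big(\textstyle\sum_{|\alpha|\le2}|\partial^\alpha\delta\chi|+|\delta w|+|\partial\delta w|\Big).
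\end{aligned} \tag{11}
$$
The operators $L_1$ and $L_2$ have the coefficient matrices $\int_0^1\operatorname{cof}\big(M_1+h(M_2-M_1)\big)\,dh$ and $\operatorname{cof}M_1$. Both matrices are $C^1$ and positive definite.

*Step 4: unique continuation.* Suppose that the support of $(\delta\chi,\delta w)$ is not empty. It is not all of $O$, and $O$ is connected. So some closed coordinate ball meets it in exactly one point $u_0$, on the boundary of the ball.

Let $\varphi$ be minus the squared coordinate distance from the centre of the ball, and put $\psi=e^{\Lambda\varphi}$. Multiply $\delta\chi$ and $\delta w$ by a cutoff that equals 1 near $u_0$, and call the products $X$ and $Y$. The extra terms produced in (11) are supported where $\psi\le\psi(u_0)-2\epsilon$, for some $\epsilon>0$. In the weighted norm of (14), their squared norm is at most $\mathcal R=Ce^{2\gamma(\psi(u_0)-2\epsilon)}$.

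For large $\gamma$, the estimate (14) applied to $L_1$ gives
$$
\sum_{|\alpha|\le2}\|\partial^\alpha X\|^2\le C\gamma\big(\|Y\|^2+\mathcal R\big).
$$
Applied to $L_2$, it then gives
$$
\gamma^3\|Y\|^2+\gamma\|\partial Y\|^2\le C\big(\gamma\|Y\|^2+\|\partial Y\|^2+\gamma\mathcal R\big).
$$
Absorbing the terms in $Y$, we obtain $\|X\|^2+\|Y\|^2\le C\gamma\mathcal R$. Letting $\gamma\to\infty$ shows that $X=Y=0$ where $\psi>\psi(u_0)-\epsilon$. This contradicts the choice of $u_0$.

The caps therefore coincide. Paths that end at the same velocity then end at the same point, and Theorem 1 gives the statement about the EoS. ∎

## IV. Supplementary Material

*Energy estimate.* For $0<c<1$ the system (1) is symmetrizable. A variation $(\delta\sigma,\delta u)$ carries the energy current
$$
j^\mu=\big(c^2\delta\sigma^2-\delta u\cdot\delta u\big)u^\mu+2c^2\,\delta\sigma\,\delta u^\mu . \tag{12}
$$
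Its flux through a surface of rest-frame slope $\mathbf g$ is positive definite if $c|\mathbf g|<1$, and nonnegative if $c|\mathbf g|=1$.

We use the standard consequences in both directions of time [19,21]. Smooth data on a surface with $c|\mathbf g|<1$ have a local smooth solution that depends continuously on them. For a linear system with Lipschitz principal coefficients and bounded lower-order ones, the $L^2$ norm in a domain of dependence is bounded by the data and the time integral of the norm of the source. With smooth coefficients the same holds in every Sobolev norm.

*Radial convolution* on $L^2(\mathbb H^3)$ with a rapidly decreasing kernel $K(r)$ is a function of the Laplacian, whose spectrum $-(1+\kappa^2)$, $\kappa\ge0$, is absolutely continuous [22]. The multiplier is
$$
\hat K(\kappa)=4\pi\int_0^\infty K(r)\,\frac{\sin\kappa r}{\kappa}\,\sinh r\,dr . \tag{13}
$$

*Carleman estimate* ([23], Chap. VIII). Let $L$ be a second-order elliptic operator with real $C^1$ coefficients on the closure of a bounded open set. Let $\varphi$ be smooth with $d\varphi\ne0$ there, and let $\psi=e^{\Lambda\varphi}$ with $\Lambda$ large enough. Then, for all compactly supported $C^2$ functions $h$ and all large $\gamma$,
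$$
\sum_{|\alpha|\le2}\gamma^{3-2|\alpha|}\|\partial^\alpha h\|^2\le C\|Lh\|^2,\qquad \|h\|^2=\int e^{2\gamma\psi}|h|^2 . \tag{14}
$$

*Probed events* exist for every EoS. Start from Hubble flow on a hyperboloid with $\sigma>\sigma_1$. Keep the velocity, and add to $\sigma$ the bump $A(r_0^2-r^2)_+^6$, where $r$ is the hyperbolic distance from the cell at rest. Add also arbitrary smooth lumps of size $O(A)$ supported in $r<r_0$. For small $A\neq0$, continuous dependence in each phase keeps the flow $C^2$-close to Hubble flow until freeze-out. It is potential because the initial velocity is normal to the hyperboloid.

The lumps cannot catch up with the outgoing rim, so the flow near the rim is spherically symmetric. By the one-dimensional theory of weak discontinuities [19], it is piecewise smooth there, and the jump obeys a linear homogeneous transport equation and does not vanish. At the exit from a mixed phase, the jump of Lemma 2 is not that of a purely ingoing sound wave, so it launches an outgoing front of order 5.

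The ray along the beam axis then satisfies (F) and (C). Bending the initial surface across $\Sigma$ far from the disturbance makes $\Sigma$ compact, and (H) holds with $O$ a large ball. Multidimensional fronts without symmetry are studied in Ref. [24].
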